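\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\paramcount}[1]{\textup{\textbf{p-\#}}\textsc{#1}}
\newcommand{\paramdec}[1]{\textup{\textbf{p-}}\textsc{#1}}
\newcommand{\EC}{\paramcount{Edge Count}$(\cS)$}
\newcommand{\MEC}{\paramcount{Multicolour Edge Count}$(\cS)$}
\newcommand{\ER}{\textup{\#}\textsc{Edge Residue}}

\begin{document}

\title{The complexity of approximately counting induced subgraphs with a prescribed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximate counting of induced $k$-vertex subgraphs whose number of edges lies in a given set $S_k$. Jerrum and Meeks gave an FPTRAS for the even and the odd numbers, and asked about other moduli and other sets. We show that every residue class to a fixed modulus admits an FPRAS, so that no parameter is needed. For arbitrary sets we classify the multicolour problem completely: under a standard assumption, it has an FPTRAS if and only if the non-empty sets $S_k$ have bounded gaps. Bounded gaps also give an FPTRAS for the uncoloured problem, while unbounded gaps at either end of the range rule one out. We also prove that a residue which occurs at all occurs in an $\Omega((k/n)^{D})$ proportion of the $k$-vertex subgraphs when $k\le n/2$, where $D$ and the implied constant depend only on the modulus.
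\end{abstract}

\section{Introduction}

This paper is concerned with counting the induced $k$-vertex subgraphs of a graph whose number of edges belongs to a prescribed set. An \emph{edge-count property} is a computable sequence $\cS=(S_1,S_2,\ldots)$ with $S_k\subseteq\{0,1,\ldots,\binom k2\}$. We consider the following problems.

\medskip\noindent\hangindent=1cm
\EC\\
\textit{Input:} A graph $G$ and an integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many sets $U$ of $k$ vertices does the number of edges of $G[U]$ lie in $S_k$?

\medskip\noindent\hangindent=1cm
\MEC\\
\textit{Input:} A graph $G$, an integer $k$, and a partition of $V(G)$ into classes $V_1,\ldots,V_k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many sets $U$ containing exactly one vertex of each class does the number of edges of $G[U]$ lie in $S_k$?

\medskip\noindent\hangindent=1cm
\ER\\
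\textit{Input:} A graph $G$ and integers $k$, $r$ and $q\ge2$.\\
\textit{Question:} For how many sets $U$ of $k$ vertices is the number of edges of $G[U]$ congruent to $r$ modulo $q$?

\medskip
Jerrum and Meeks \cite{JM} proved that the last problem with $q=2$ is \#W[1]-hard to solve exactly, but has an FPTRAS with parameter $k$. Their algorithm rests on a structural theorem: if $k\ge3$ and $G$ has $n\ge2^{2k}$ vertices, then the proportion of $k$-vertex induced subgraphs with a given edge parity is either zero or at least $1/(2^{2k^2+1}k^2n^2)$. They asked what happens for other fixed moduli, and more generally for other edge-count properties.

We answer the first question in a stronger form than was asked. For every fixed $q$, the problem \ER{} has an FPRAS, and its decision version is in P, with $k$ an unrestricted part of the input (Theorem \ref{fpras}). The exponent of $n$ in the running time is $2q+O(1)$. Moreover, for all $n$ and $k$, the proportion of subgraphs with a given residue is either zero or at least
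\[
c_q\left(\frac{\min\{k,n-k\}}{n}\right)^{D},
\]
where $c_q>0$ and $D$ depend only on $q$ (Corollary \ref{graph-density}). For prime powers $q$ one can take $D=2(q-1)$, which is best possible. A bound of the same form holds for hypergraphs.

For the second question, what matters is the length of the longest run of integers in $\{0,\ldots,\binom k2\}$ that $S_k$ misses. We say that $\cS$ has \emph{bounded gaps} if this length is bounded over all $k$ with $S_k\ne\emptyset$. In that case both counting problems have an FPTRAS. In every other case even the decision version of the multicolour problem is W[1]-hard. This classifies the multicolour problem for all edge-count properties (Theorem \ref{dichotomy}).

For the uncoloured problem we prove that approximation is hard whenever the gaps at one end of the range are unbounded, however slowly they grow (Theorem \ref{end-hard}). This gives dichotomies for intervals and for moduli that depend on $k$ (Corollary \ref{uncoloured}). It does not give a full classification of the uncoloured problem, and Section \ref{conclusions} describes the cases that remain. Finally, our two algorithmic results cannot be merged: under the Exponential Time Hypothesis, bounded gaps do not suffice for an FPRAS when $S_k$ is part of the input (Theorem \ref{no-fpras}).

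The hardness results are proved in Section \ref{hardness}, and the structural and algorithmic results in Section \ref{approx}. First we fix notation, recall the complexity notions that we use, and discuss earlier work.

\subsection{Notation and definitions}

Graphs are simple, and the input graph $G=(V,E)$ has $n$ vertices. We write $e(U)$ for the number of edges of $G[U]$, and $N(v)$ for the neighbourhood of $v$. A \emph{$k$-set} is a set of $k$ vertices. It is \emph{colourful} if it has one vertex in each colour class, and a \emph{solution} if it is counted by the problem under discussion. We write $[a,b]$ for an interval of integers, $[k]=[1,k]$, $x_+=\max\{x,0\}$ and $k^*=\min\{k,n-k\}$.

For $S\subseteq[0,\binom k2]$, let $\gap(S)$ be the largest size of a subinterval of $[0,\binom k2]$ disjoint from $S$. The \emph{end gaps} of a non-empty $S$ are $\min S$ and $\binom k2-\max S$. Empty sets $S_k$ are always ignored when we say that gaps or end gaps are bounded or unbounded.

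A vertex $y\notin\{x,x'\}$ \emph{distinguishes} $x$ and $x'$ if it is adjacent to exactly one of them. Two vertices are \emph{twins} if no vertex distinguishes them. This is an equivalence relation. Each twin class is a clique or an independent set, and between two classes either all edges or no edges are present. The number of classes is the neighbourhood diversity of Lampis \cite{Lampis}.

\subsection{Parameterised counting complexity}

A randomised approximation scheme takes an instance with answer $Z$, together with $\epsilon,\delta\in(0,1)$, and outputs a number within $\epsilon Z$ of $Z$ with probability at least $1-\delta$. It is an \emph{FPRAS} if its running time is polynomial in the input size, $1/\epsilon$ and $\log(1/\delta)$. It is an \emph{FPTRAS} \cite{AR} if the time may be larger by a factor $f(k)$. Throughout, the factors $f$ in running times are computable functions.

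We use the W[1]-completeness of \paramdec{Clique} and \paramdec{Multicolour Clique} \cite{FHRV,FG}. Our inapproximability results in the parameterised setting rest on the following standard assumption.
\begin{equation}\tag{$*$}\label{star}
\text{\paramdec{Clique} has no bounded-error randomised fpt-algorithm.}
\end{equation}
We also use the randomised Exponential Time Hypothesis (ETH). By \cite{IPZ}, it implies that 3-colourability of $\nu$-vertex graphs has no bounded-error randomised algorithm running in time $2^{o(\nu)}$.

\subsection{Relationship to previous work}

Exact counting is now well understood. It is \#W[1]-hard for every edge-count property that is non-trivial for infinitely many $k$ \cite{RSW}, and Curticapean and Neuen \cite{CN} proved that the exponent must be $\Omega(k)$ under ETH. On the side of approximation, Arvind and Raman \cite{AR} gave an FPTRAS for $S_k=\{0,\binom k2\}$. Meeks \cite{Meeks} classified the multicolour problem for uniformly monotone properties; among edge-count properties this covers the thresholds. Dell, Lapinskas and Meeks \cite{DLM} reduced approximate counting to colourful decision in general. Lin and Chen \cite{LC} showed that finding an induced subgraph with a given number of edges, but any number of vertices, is fixed parameter tractable. We know of no earlier answer to the questions of \cite{JM} on approximation.

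The work closest to our density theorem is that of Amireddy, Behera, Srinivasan and Sudan \cite{ABSS}, who bound from below the probability that a low-degree polynomial is \emph{non-zero} at a random point of weight $k$. When $q$ is a prime power, Lucas's theorem turns a congruence into such a condition. In that case Theorem \ref{slice}, and with it an FPRAS, can be deduced from their results. This route is not available for other moduli, where we use hypercontractivity instead. We borrow from \cite{ABSS} the devices of pairing coordinates at random and of restricting to a balanced slice.

The constant $D(d,q)$ of Section \ref{background} comes from the study of polynomials representing the OR function \cite{TB,Lee}. The minimum-distance argument in the proof of Theorem \ref{slice} appears, for linear systems, in the paper of Lee \cite{Lee}. Lemma \ref{blow-up} uses pipage rounding \cite{AS}. The use of inner products to check consistency in Theorem \ref{no-fpras} is in the spirit of the rank-width lower bounds of Bergougnoux, Korhonen and Nederlof \cite{BKN}.

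\section{Hardness}\label{hardness}

We treat the multicolour problem in Section \ref{hard-col} and the uncoloured problem in Section \ref{hard-end}. Section \ref{hard-poly} concerns polynomial-time algorithms.

\subsection{The multicolour problem}\label{hard-col}

Colours allow us to force vertices into every solution, and so to make use of a gap wherever it lies.

\begin{prop}\label{col-hard}
If $\cS$ has unbounded gaps, then the decision version of \MEC{} is W[1]-hard.
\end{prop}
\begin{proof}
Let $H$ be an instance of \paramdec{Multicolour Clique} with $h\ge2$ colours, and put $\ell=\binom h2$. Search for $k>2h$ with $S_k\neq\emptyset$ and $\gap(S_k)\ge\ell$. There is then an interval $[t,t+\ell]\subseteq[0,\binom k2]$ which meets $S_k$ in just one point, this being one of its ends. Since $t\le h(k-h)+\binom{k-h}2$ and $\binom{k-h}{2}\ge h$, we can write $t=\alpha h+\beta$ with $\alpha\in[0,k-h]$ and $\beta\in[0,\binom{k-h}2]$.

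If $t\in S_k$, replace $H$ by its complement. Add $k-h$ vertices, each with its own new colour, spanning $\beta$ edges, and join $\alpha$ of them to all of $H$. A colourful set $U$ has $t+e(U\cap V(H))$ edges. It is therefore a solution exactly when $U\cap V(H)$ is a clique of the original graph.
\end{proof}

\subsection{Gaps at the ends}\label{hard-end}

Without colours, the decision problem can be trivial even when the end gaps are large. For example, if $2t\le k\le n$, then $G$ has a $k$-set with at least $t$ edges as soon as it has $t$ edges. To prove hardness of counting we shall add isolated vertices, which favours the solutions that use few other vertices. Only polynomially many isolated vertices can be added, so we must also ensure that few solutions are nearly optimal in this respect. This is the purpose of the next lemma.

Given a graph $H$ and $h\ge4$, let $I$ be the vertex--edge incidence graph of $H$. We call its vertices \emph{nodes}. Put
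\[
\ell=\binom h2,\qquad m=h+\ell,\qquad b=6(m+3),\qquad j=bm,\qquad t_0=m\binom b2+2\ell b^2 .
\]
Form $J$ by replacing each node by a clique on $b$ vertices, called a \emph{block}, and joining the blocks of adjacent nodes completely.

\begin{lma}\label{blow-up}
If $H$ has an $h$-clique, then some $j$-set of $J$ has exactly $t_0$ edges. Otherwise every $A\subseteq V(J)$ satisfies
\[
e(A)\le t_0-\frac{b^2}{2}-\frac{bP}{4}+3b\,(|A|-j)_+,
\]
where $P$ is the number of blocks that $A$ meets but does not contain.
\end{lma}
\begin{proof}
For the first claim, take the blocks of the vertices and edges of the clique. Now suppose that there is no $h$-clique. We first show that every set $T$ of nodes satisfies
\begin{equation}\label{incidence}
e_I(T)\le 2\ell-1+2(|T|-m)_+ .
\end{equation}
Every non-empty induced subgraph of $I$ has a node of degree at most two, so we may assume that $|T|\le m$. Let $T$ contain $v$ vertices of $H$, spanning $g$ edges of $H$. If $v>h$, then $e_I(T)\le2(m-v)\le2\ell-2$. In any case $e_I(T)\le m-v+g$. For $v=h$ this is at most $2\ell-1$. For $v<h$ it is at most $m+v(v-3)/2<m+h(h-3)/2=2\ell$. This proves \eqref{incidence}.

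Let $z_u\in[0,1]$ be the real number giving the fraction of the block of $u$ that lies in $A$. The number of edges of $A$ between distinct blocks is $b^2Q(z)$, where $Q(z)=\sum_{uv\in E(I)}z_uz_v$. Suppose that two nodes on the same side of the bipartite graph $I$ have fractional values. Then $Q$ changes linearly as weight is moved from one to the other, so we can make one of them integral without decreasing $Q$. Repeating this, we reach a vector $z'$ with the same sum $|A|/b$, with $Q(z')\ge Q(z)$, and with at most two fractional entries $\alpha$ and $\beta$. (If there are fewer, take the missing ones to be zero.)

Put each node $u$ into $T$ independently with probability $z'_u$. Then
\[
\mathbb E\,(|T|-m)_+\le(\mathbb E|T|-m)_++\tfrac14 .
\]
Indeed, this holds without the $\frac14$ unless exactly $m-1$ entries equal $1$, and in that case it reads $\alpha\beta\le(\alpha+\beta-1)_++\frac14$. As $Q(z')=\mathbb E\,e_I(T)$, inequality \eqref{incidence} gives
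\[
b^2Q(z)\le 2\ell b^2-\frac{b^2}2+2b(|A|-j)_+ .
\]
A block with $a$ vertices in $A$ contributes $\binom a2=a(b-1)/2-a(b-a)/2$ further edges, and $a(b-a)\ge b/2$ when $0<a<b$. The edges inside blocks therefore number at most $m\binom b2+\frac b2(|A|-j)_+-bP/4$. Adding the two bounds completes the proof.
\end{proof}

\begin{thm}\label{end-hard}
Assume \eqref{star}. If $\cS$ has unbounded end gaps, then \EC{} has no FPTRAS.
\end{thm}
\begin{proof}
By taking complements of graphs, we may assume that $\min S_k$ is unbounded. We use an FPTRAS to decide whether a graph $H$ has a clique of size $h\ge4$, keeping the notation above.

Search for $k$ such that $t=\min S_k$ is large in terms of $h$; then $k$ is large too. Precisely, let $y$ be least with $\binom y2\ge t-t_0$, and let $c=\lfloor k/(2h)\rfloor$. We require
\[
y\ge12b+2,\qquad k\ge j,\qquad c^2\ge kj,\qquad \binom{\lceil k/2\rceil}2\ge kj .
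\]
Note that $k$ is a computable function of $h$.

Suppose first that $k'=k-j-y\ge0$. Let $F$ be a graph with $y$ vertices and exactly $t-t_0$ edges. Let $\nu$ be the number of nodes of $I$, and put
\[
\Lambda=\bigl(2^b(\nu+1)\bigr)^{13},\qquad M=k+2^{k+3}k\Lambda .
\]
Let $G$ be the disjoint union of $J$, $F$ and $M$ further isolated vertices, which we call the padding. It can be built in time $f(h)|V(H)|^{O(1)}$. If $H$ has an $h$-clique, Lemma \ref{blow-up} gives at least $\binom M{k'}$ sets of size $k$ with exactly $t$ edges.

Now suppose that $H$ has no $h$-clique, and let $U$ be a solution. Put $A=U\cap V(J)$, and let $i$ be the number of vertices of $F$ outside $U$. If $i\ge1$, then
\[
e(U\cap V(F))\le\binom{y-i}2\le\binom{y-1}2-\frac{(i-1)(y-2)}2\le t-t_0-6b(i-1).
\]
Since $e(U)\ge t$, it follows for every $i\ge0$ that $e(A)\ge t_0+6b(i-1)_+$. Lemma \ref{blow-up} now gives $|A|-j\ge b/6+P/12+2(i-1)_+$. Hence
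\[
\Delta:=|A|-j-i\ \ge\ m+1+\frac P{12}+i .
\]
In particular $\Delta\ge1$, and the number of blocks that meet $A$ is at most
\[
P+\frac{|A|}b=P+m+\frac{\Delta+i}b\le13\Delta .
\]
For a given $\Delta$ there are thus at most $\Lambda^\Delta$ choices of $A$, and at most $2^k$ choices of $U\cap V(F)$. The rest of $U$ consists of $k'-\Delta$ padding vertices. So the number of solutions is at most
\[
\sum_{\Delta=1}^{k'}2^k\Lambda^\Delta\binom M{k'-\Delta}
\le 2^k\binom M{k'}\sum_{\Delta\ge1}\left(\frac{\Lambda k}{M-k}\right)^{\Delta}\le\frac14\binom M{k'} .
\]
An FPTRAS with $\epsilon=1/2$ separates the two cases.

Suppose instead that $j+y>k$. Then $t>\binom{y-1}2\ge\binom{k-j}2$, so $w=\binom k2-t$ is less than $kj$. Form $H'$ from $H$ by replacing each vertex by a clique on $c$ vertices, joining the cliques of adjacent vertices completely. Let $F'$ be a graph on $k-ch\ge k/2$ vertices with exactly $w$ non-edges, and let $G$ be the complete join of $H'$ and $F'$. An $h$-clique of $H$ gives a $k$-set with exactly $t$ edges.

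If $H$ has no $h$-clique, consider any $k$-set $U$. It has at least $ch$ vertices in $H'$; say these span $w'$ non-edges. Select each vertex of $H$ independently, with probability equal to the fraction of its clique that lies in $U$, and delete one vertex from each non-adjacent selected pair. What remains is a clique of expected size at least $h-w'/c^2$. Hence $w'\ge c^2>w$, and so $e(U)<t$. There are no solutions, and again the FPTRAS separates the two cases.
\end{proof}

\subsection{Polynomial time}\label{hard-poly}

The algorithms for bounded gaps in Section \ref{alg} work equally well when $S_k$ is part of the input. We now show that their dependence on $k$ cannot then be made polynomial.

\begin{thm}\label{no-fpras}
Assume ETH. No randomised polynomial-time algorithm decides, given $G$, $k$ and a set $S\subseteq[0,\binom k2]$ with $\gap(S)\le1$, whether some $k$-set $U$ has $e(U)\in S$. In particular, there is no FPRAS for the number of such sets.
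\end{thm}
\begin{proof}
We reduce from 3-colourability of a graph $H$ on $\nu$ vertices. Split $V(H)$ into $h=\lceil\nu^{1/3}\rceil$ groups of size at most $\lceil\nu/h\rceil$, and put $L=2\lceil\nu/h\rceil+1$. For each group, let every string in $\{0,1\}^L$ encode a 3-colouring of that group, so that all colourings occur and complementary strings encode the same colouring. For $(i,j)\in[h]^2$, let $R_{ij}$ consist of the pairs of strings $(x,y)$ such that the colourings of group $i$ by $x$ and of group $j$ by $y$ together form a proper colouring of the union of these groups. For $i=j$ this requires the two colourings to agree. Then $H$ is 3-colourable if and only if there are strings $x^1,\ldots,x^h,y^1,\ldots,y^h$ with $(x^i,y^j)\in R_{ij}$ for all $i$ and $j$.

\emph{The graph.} Each vertex of $G$ is \emph{left} or \emph{right} and carries a $0$--$1$ vector. A left and a right vertex are adjacent when their vectors have odd inner product, and there are no other edges. The vectors have $2L$ \emph{position} coordinates, $2h$ \emph{group} coordinates and $h^2$ \emph{tag} coordinates, making $s$ in all. Write $\mathbf 1_t$ for a unit vector. The \emph{core} vertices are as follows.
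\begin{itemize}
\item For $p\in[2L]$ and $u\in\{0,1\}^h$, there is a left vertex with position part $\mathbf 1_p$ and tag part zero. Its group part is $(u,0)$ if $p\le L$, and $(0,u)$ otherwise.
\item For $(i,j)\in[h]^2$ and $(x,y)\in R_{ij}$, there is a right vertex with position part $(x,y)$, group part $\mathbf 1_i+\mathbf 1_{h+j}$ and tag part $\mathbf 1_{(i,j)}$.
\end{itemize}
Two such vertices are adjacent when $x_p\ne u_i$ (if $p\le L$) or $y_{p-L}\ne u_j$ (if $p>L$). Let $n_0$ be the number of core vertices, and put $d=2L+h^2$, $K=d+1$ and $M=d^2+dn_0+2$. Number the coordinates $0,\ldots,s-1$. For each coordinate $t$, add $MK^t$ right vertices and $MK^{s+t}$ left vertices with vector $\mathbf 1_t$. Finally, set $k=n-d$.

For $X\subseteq V$, let $a(X)$ and $b(X)$ be the integer sums of the vectors of its left and of its right vertices. Let $|X|=d$, and write $a=a(X)$ and $b=b(X)$, so that $a,b\in[0,d]^s$. Counting the edges that meet $X$ gives
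\begin{equation}\label{window}
e(V\setminus X)=e(V)-M\sum_{t=0}^{s-1}\bigl(a_tK^t+b_tK^{s+t}\bigr)-\sigma .
\end{equation}
Here $\sigma=\sigma(X)\in[-d^2,dn_0]$ is the sum over $v\in X$ of the number of core neighbours of $v$, minus $e(X)$. By the definition of adjacency we also have
\begin{equation}\label{parity}
e(V\setminus X)\equiv\langle a(V)-a,\;b(V)-b\rangle\pmod 2 .
\end{equation}

Call $(a,b)$ \emph{good} if all position entries of $a$ and all tag entries of $b$ equal $1$, and the group entries of $b$ sum to $2h^2$. Suppose that $X$ gives a good pair. As $|X|=2L+h^2$, it consists of one left vertex for each position and one right vertex for each tag. Each of these left vertices has the vector of a left core vertex, and the condition on group entries forces all the right vertices to be core vertices. Each vertex of $X$ is therefore adjacent to exactly half of the core vertices on the other side. For left vertices, this uses the fact that $R_{ij}$ is closed under complementing both strings. Hence $\sigma(X)=\sigma_0-e(X)$ for a number $\sigma_0$ that does not depend on $X$.

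If the left vertex with position $p$ carries the string $u^p$, define $x^i_p=u^p_i$ and $y^j_p=u^{L+p}_j$ for $p\in[L]$. Then $e(X)=0$ exactly when, for all $i$ and $j$, the right vertex with tag $(i,j)$ carries the pair $(x^i,y^j)$. Thus $H$ is 3-colourable if and only if some $d$-set $X$ gives a good pair and has $\sigma(X)=\sigma_0$.

\emph{The set $S$.} For each $(a,b)\in[0,d]^{2s}$, the right-hand side of \eqref{window} runs through $M-1$ consecutive integers as $\sigma$ runs through $[-d^2,dn_0]$. For different pairs $(a,b)$ these intervals are disjoint and are separated by at least one integer. From each interval, put into a set $T$ the numbers of the parity prescribed by \eqref{parity}, except that we omit the number with $\sigma=\sigma_0$ when $(a,b)$ is good. No two elements of $T$ are consecutive, so $S=[0,\binom k2]\setminus T$ has $\gap(S)\le1$. By construction, $e(V\setminus X)\in S$ exactly when $X$ gives a good pair and $\sigma(X)=\sigma_0$.

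Since $s$ and $K$ are $O(\nu^{2/3})$, the instance has size $2^{O(\nu^{2/3}\log\nu)}$ and can be built in time of the same form. A polynomial-time algorithm would therefore contradict ETH.
\end{proof}

\section{Decision and approximate counting}\label{approx}

Our algorithms for graphs follow a common plan. Either the graph is varied enough that solutions are plentiful and can be found by sampling, or it is so uniform that they can be counted exactly. Section \ref{background} collects the tools, Section \ref{structural} proves the structural results, and Section \ref{alg} gives the algorithms.

\subsection{Background}\label{background}

By the Chernoff bound, if solutions form a proportion at least $\rho$ of a set of known size from which we can sample uniformly, then $O(\rho^{-1}\epsilon^{-2}\log(2/\delta))$ samples give a randomised approximation scheme. We also need the following consequence of the Bonami--Beckner inequality.

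\begin{thm}[Small-set expansion; see {\cite[Section 9.5]{OD}}]\label{sse}
Let $Z\subseteq\{0,1\}^m$ have density $\mu$, and let $0\le\theta\le1/2$. Choose $x$ uniformly from $\{0,1\}^m$, and obtain $y$ by flipping each coordinate independently with probability $\theta$. Then $\mathbb P[x\in Z\text{ and }y\in Z]\le\mu^{1/(1-\theta)}$.
\end{thm}

Let $D(d,q)$ be the least integer such that, for every $m>D(d,q)$ and every integer polynomial $g$ of degree at most $d$ in $m$ variables, some non-zero $x\in\{0,1\}^m$ has $g(x)\equiv g(0)\pmod q$. The next lemma is known (see \cite{TB,Lee}), and we include the short proof. Lee \cite{Lee} showed further that $D(2,q)\le q^{O(\log q)}$.

\begin{lma}\label{or}
The number $D(d,q)$ is finite. If $q$ is a prime power, then $D(d,q)\le d(q-1)$.
\end{lma}
\begin{proof}
We may assume that $g$ is multilinear, with $g(0)=0$ and with coefficients in $[0,q-1]$. If $m$ is large, Ramsey's theorem gives $s=q\cdot d!$ variables on which all monomials of degree $i$ have the same coefficient $c_i$, for each $i\in[d]$. Setting just these variables to $1$ gives the value $\sum_{i=1}^d c_i\frac si\binom{s-1}{i-1}$, which is a multiple of $q$.

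Now let $q$ be a power of a prime $\pi$, and put $\gamma(x)=\binom{g(x)+q-1}{q-1}$. By Lucas's theorem, $\pi$ divides $\gamma(x)$ unless $q$ divides $g(x)$. As $\gamma$ is a rational polynomial of degree at most $d(q-1)$, its alternating sum over $\{0,1\}^m$ vanishes when $m>d(q-1)$. Since $\gamma(0)=1$, some other term is not divisible by $\pi$.
\end{proof}

\subsection{Structural results}\label{structural}

We begin by finding $p$ independent exchanges of vertices, each of which adds exactly one edge. Given $p,m\ge1$, define $N_1<\dots<N_p$ by
\[
N_a=1+m\,2^{\,3p+\sum_{b<a}(N_b+N_b^2)} .
\]
A \emph{$(p,m)$-system} in $G$ consists of vertex sets $X_a$ and $Y_a$, for $a\in[p]$, with the following properties: $|X_a|=N_a$ and $|Y_a|\le N_a^2$; any two vertices of $X_a$ are distinguished by a vertex of $Y_a$; and the sets $B_a=X_a\cup Y_a$ are pairwise disjoint.

\begin{lma}\label{swaps}
Let a $(p,m)$-system be given, together with an integer weight function $w$ on $B=\bigcup_aB_a$ which takes at most $m$ values. Then there are $2p$-sets $A_0,\ldots,A_p\subseteq B$ of equal total weight such that $e(A_i)=e(A_0)+i$ for all $i$. Each $A_i$ consists, for every $a$, of a vertex of $X_a$ and a different vertex of $Y_a$.
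\end{lma}
\begin{proof}
We choose $x_a,x_a'\in X_a$ and $y_a\in Y_a$ for $a=p,p-1,\ldots,1$ in turn. At step $a$, let
\[
Z_a=B_1\cup\dots\cup B_{a-1}\cup\{x_b,x_b',y_b:b>a\}.
\]
This set is disjoint from $B_a$, and $N_a>m2^{|Z_a|}$. So two vertices $x_a,x'_a\in X_a$ have the same weight and the same neighbours in $Z_a$. Let $y_a\in Y_a$ distinguish them, and name them so that $y_a$ is adjacent to $x_a'$.

Every vertex chosen at a step other than $a$ lies in $Z_a$, so it does not distinguish $x_a$ and $x'_a$. The sets
\[
A_i=\{y_1,\ldots,y_p\}\cup\{x_a':a\le i\}\cup\{x_a:a>i\}
\]
are therefore as required.
\end{proof}

For a graph with non-empty colour classes $V_1,\ldots,V_k$ and an integer $p\geq1$, we define a graph $\Gamma$ on $[k]$ as follows. Let $N=N_p$ be the constant above with $m=k$. Join $i$ and $j$ if the vertices of $V_i$ have at least $N$ distinct neighbourhoods in $V_j$, or the same holds with $i$ and $j$ interchanged.

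\begin{prop}\label{col-density}
If $\Gamma$ has a matching with $p$ edges, and $\gap(S_k)\le p$, then at least an $n^{-2p}$ proportion of the colourful sets are solutions.
\end{prop}
\begin{proof}
If the $a$th edge of the matching is $ij$, with the condition holding for $V_i$, take $X_a\subseteq V_i$ to consist of $N_a$ vertices with distinct neighbourhoods in $V_j$. Take $Y_a\subseteq V_j$ to consist of one distinguishing vertex for each pair of these. This gives a $(p,k)$-system.

Let $W$ contain one vertex from each of the other $k-2p$ classes, and apply Lemma \ref{swaps} with $w(v)=|N(v)\cap W|$. The sets $W\cup A_i$ are colourful, and their numbers of edges are $p+1$ consecutive integers. So one of them is a solution. Thus every $W$ extends to a solution, and it has at most $n^{2p}$ colourful extensions in all.
\end{proof}

For congruences the weights matter only modulo $q$, so the size of the system need not depend on $k$.

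\begin{prop}\label{many-twins}
There are computable constants $C_q$ and $c'_q>0$ with the following property. If $G$ has more than $C_q$ twin classes and $k^*\ge2(q-1)$, then every residue modulo $q$ is attained by $e(U)$ for at least a $c'_q(k^*/n)^{2(q-1)}$ proportion of the $k$-sets $U$.
\end{prop}
\begin{proof}
Take $p=q-1$ and $m=q$, and put $\beta=\sum_a(N_a+N_a^2)$ and $C_q=\beta+2^\beta N_p$. Let $B'$ be any set of at most $\beta$ vertices. Twins of $G-B'$ with the same neighbours in $B'$ are twins in $G$, so $G-B'$ has more than $N_p$ twin classes. We can therefore build a $(p,q)$-system greedily. At each step, $X_a$ is taken from distinct twin classes of the graph on the unused vertices, and $Y_a$ from the same graph.

Suppose that $k\le n/2$, and let $W$ be any $(k-2p)$-set disjoint from $B$. Apply Lemma \ref{swaps} with $w(v)=|N(v)\cap W|\bmod q$. The sets $W\cup A_0,\ldots,W\cup A_p$ attain all residues. Each residue thus occurs for at least $\binom{n-|B|}{k-2p}$ of the $k$-sets. As $k\ge2p$ and $n>C_q\ge4\beta$, the corresponding proportion is
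\[
\prod_{i=0}^{2p-1}\frac{k-i}{n-i}\ \prod_{i=0}^{|B|-2p-1}\frac{n-k-i}{n-2p-i}\ \ge\ \left(\frac k{2pn}\right)^{2p}4^{-\beta}.
\]
If $k>n/2$, we choose $X=V\setminus U$ in the same way. Since $e(V\setminus X)=e(V)-\sum_{v\in X}\deg v+e(X)$, it suffices to use the weights $w(v)=(|N(v)\cap W|-\deg v)\bmod q$.
\end{proof}

We now turn to a density bound that makes no assumption on the graph. It holds for every polynomial of bounded degree, and we prove it first on the cube. For the rest of this subsection, fix $d$ and $q$, and put $D=D(d,q)$ and $\delta_0=2^{-2(D+1)^2}$. We repeatedly use the fact that substituting $0$, $1$, $y_i$ or $1-y_i$ for each variable does not raise the degree of a polynomial.

\begin{lma}\label{cube}
Let $g$ be an integer polynomial of degree at most $d$. If $Z=\{x\in\{0,1\}^m:g(x)\equiv r\pmod q\}$ is non-empty, then its density $\mu$ is at least $\delta_0$.
\end{lma}
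\begin{proof}
Put $L=D+1$. Choose disjoint sets $T_1,\ldots,T_L$ of coordinates by placing each coordinate independently in $T_i$ with probability $1/(2L)$ for each $i$, and in none of them with probability $1/2$. Independently, choose $x$ uniformly from $Z$. For $J\subseteq[L]$, obtain $x^J$ from $x$ by flipping the coordinates in $\bigcup_{i\in J}T_i$.

Now $g(x^J)$ is a polynomial of degree at most $d$ in the indicator vector of $J$. By the definition of $D$, there is always a non-empty $J$ with $x^J\in Z$. Hence some fixed non-empty $J$ has $\mathbb P[x^J\in Z]\ge2^{-L}$. For this $J$, the coordinates are flipped independently with probability $\theta=|J|/(2L)$, where $1/(2L)\le\theta\le1/2$. Theorem \ref{sse} gives
\[
2^{-L}\le\mu^{\theta/(1-\theta)}\le\mu^{1/(2L)},
\]
and so $\mu\ge2^{-2L^2}$.
\end{proof}

\begin{thm}\label{slice}
Let $g$ be an integer polynomial of degree at most $d$ in $n$ variables. Among the points of $\{0,1\}^n$ of weight $k$, the proportion with $g(x)\equiv r\pmod q$ is either zero or at least
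\[
\frac{\delta_0^3}{6}\left(\frac{k^*}{\mathrm e\,n}\right)^{D}.
\]
\end{thm}
\begin{proof}
Replacing $x$ by $1-x$ if necessary, we may assume that $1\le k\le n/2$. We identify points with sets, and suppose that some $k$-set is a solution of the congruence.

First let $n=2k$, and fix a solution $U$. Let $\sigma_j$ be the proportion of solutions among the $k$-sets $U'$ with $|U'\setminus U|=j$, and put $\beta_j=\binom kj2^{-k}$. Match $U$ with its complement at random, and exchange each matched pair independently with probability $1/2$. For each matching, Lemma \ref{cube} shows that the result is a solution with probability at least $\delta_0$. Therefore, by H\"older's inequality,
\[
\delta_0\le\sum_j\beta_j\sigma_j\le\Bigl(\sum_j\beta_j^2\sigma_j\Bigr)^{1/3}\Bigl(\sum_j\beta_j^{1/2}\Bigr)^{2/3}.
\]
With $u_j=1+(2j-k)^2/k$, the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum_j\beta_j^{1/2}\Bigr)^2\le\sum_j\beta_ju_j\cdot\sum_j\frac1{u_j}\le2\Bigl(1+\frac{\pi\sqrt k}2\Bigr)\le6\sqrt k .
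\]
Since $\binom{2k}k\le4^k/\sqrt k$, the proportion of solutions is
\begin{equation}\label{middle}
\binom{2k}k^{-1}\sum_j\binom kj^2\sigma_j\ \ge\ \sqrt k\sum_j\beta_j^2\sigma_j\ \ge\ \frac{\delta_0^3}6 .
\end{equation}

Now let $n\ge2k$. For a $k$-set $W$, choose a solution $U_W$ minimising $j=|U_W\setminus W|$. We claim that $j\le D$. Otherwise, match $U_W\setminus W$ with $W\setminus U_W$. By the definition of $D$, exchanging some non-empty set of these pairs turns $U_W$ into another solution, which is closer to $W$.

Choose $W$ uniformly, and add $k$ further random elements to obtain a uniformly random $2k$-set $T$. Given $W$, the probability that $T$ contains $U_W$ is
\[
\binom kj\Big/\binom{n-k}j\ \ge\ \left(\frac k{\mathrm e\,n}\right)^j\ \ge\ \left(\frac k{\mathrm e\,n}\right)^D .
\]
When this happens, \eqref{middle} applies to the restriction of $g$ to $T$. A uniform $k$-subset of $T$ is a uniform $k$-subset of $[n]$, so the theorem follows.
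\end{proof}

\begin{cor}\label{graph-density}
For each $q$ there is $c_q>0$ such that, for every graph $G$ and all $k$ and $r$, the proportion of $k$-sets $U$ with $e(U)\equiv r\pmod q$ is either zero or at least $c_q(k^*/n)^{D(2,q)}$. If $q$ is a prime power, the exponent may be taken to be $2(q-1)$. For no $q$ can it be less than $2(q-1)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{slice} and Lemma \ref{or} to $\sum_{uv\in E}x_ux_v$. For the last claim, let $G$ consist of $q-1$ disjoint edges together with isolated vertices, and take $r=q-1$ and $2(q-1)\le k\le n/2$. The solutions are the $k$-sets containing all the edges, and their proportion is positive and at most $(k/n)^{2(q-1)}$.
\end{proof}

\subsection{Algorithmic implications}\label{alg}

We first answer the question about fixed moduli.

\begin{thm}\label{fpras}
\ER{} has a randomised approximation scheme running in time
\[
f(q)\,n^{2q+O(1)}\epsilon^{-2}\log(2/\delta),
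\]
and its decision version can be solved deterministically in time $f(q)\,n^{2q+O(1)}$. In particular, for every fixed $q$ there is an FPRAS and the decision problem is in P.
\end{thm}
\begin{proof}
If $k^*<2(q-1)$, list all $k$-sets. Otherwise compute the twin classes. If there are more than $C_q$ of them, Proposition \ref{many-twins} shows that a solution exists and that sampling succeeds in the stated time.

If there are at most $C_q$ classes, we count exactly. Let the $i$th class have $n_i$ vertices, of which $z_i$ lie in $U$. Then $e(U)$ is a sum of terms $\binom{z_i}2$ and $z_iz_j$, so its residue modulo $q$ is determined by the residues $\rho_i$ of the $z_i$ modulo $2q$. For each of the at most $(2q)^{C_q}$ vectors $(\rho_i)$, the number of corresponding $k$-sets is the coefficient of $x^k$ in
\[
\prod_i\ \sum_{z\equiv\rho_i\ (\mathrm{mod}\ 2q)}\binom{n_i}zx^z ,
\]
and this can be computed in polynomial time.
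\end{proof}

Theorem \ref{slice} and sampling likewise give an FPRAS for hypergraphs of any fixed rank, for any fixed modulus. We now consider arbitrary edge-count properties.

\begin{thm}\label{dichotomy}
Let $\cS$ be an edge-count property.
\begin{enumerate}
\item If $\cS$ has bounded gaps, then \MEC{} and \EC{} both have an FPTRAS, and both decision problems are in FPT. If the gaps are at most $p$, the exponent of $n$ is $2p+O(1)$.
\item Otherwise the decision version of \MEC{} is W[1]-hard, so that under \eqref{star} this problem has no FPTRAS.
\end{enumerate}
\end{thm}
\begin{proof}
The second part is Proposition \ref{col-hard}. For the first, we begin with the multicolour problem. We may assume that $p\ge1$, and that $S_k$ and all colour classes are non-empty. Compute $\Gamma$. If it has a matching with $p$ edges, then by Proposition \ref{col-density} a solution exists, and $O(n^{2p}\epsilon^{-2}\log(2/\delta))$ samples suffice.

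Otherwise $\Gamma$ has a vertex cover $C$ with $|C|\le2p-2$, and we count exactly. Run through all choices of one vertex from each class $V_i$ with $i\in C$. For $i\notin C$, say that two vertices of $V_i$ have the same \emph{type} if they have the same neighbours among the chosen vertices, and the same neighbours in each $V_j$ with $j\notin C\cup\{i\}$. Since $[k]\setminus C$ is independent in $\Gamma$, each class has at most $(2N)^k$ types. The number of edges in a colourful extension of the chosen vertices depends only on the types used. So we sum the products of the sizes of the types, over those choices of types that give solutions. This takes time $f(k)n^{2p+O(1)}$.

For the uncoloured problem we use colour-coding \cite{AYZ}. Suppose that there are $Z$ solutions. Under a uniformly random colouring with $k$ colours, the number of colourful solutions lies between $0$ and $Z$ and has mean $Zk!/k^k$. By the Chernoff bound, its average over $R=O(\mathrm e^k\epsilon^{-2}\log(2/\delta))$ colourings is within a factor $1\pm\epsilon/3$ of the mean, with probability at least $1-\delta/2$. Estimating each term to within a factor $1\pm\epsilon/3$, with failure probability $\delta/(2R)$, gives an FPTRAS. For decision, replace the random colourings by the $k$-perfect family of hash functions of \cite{AYZ}.
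\end{proof}

Together with Theorem \ref{end-hard}, these algorithms give two dichotomies for the uncoloured problem.

\begin{cor}\label{uncoloured}
Assume \eqref{star}.
\begin{enumerate}
\item Suppose that the differences between successive elements of the sets $S_k$ are bounded, as happens when each $S_k$ is an interval. Then \EC{} has an FPTRAS if and only if $\cS$ has bounded end gaps.
\item Let $q(k)\ge2$ be a computable function. The restriction of \ER{} to instances with $q=q(k)$, with parameter $k$, has an FPTRAS if and only if this function is bounded.
\end{enumerate}
\end{cor}
\begin{proof}
In the first part, bounded end gaps imply bounded gaps, so Theorems \ref{dichotomy} and \ref{end-hard} cover all cases. In the second, Theorem \ref{fpras} deals with bounded $q(k)$. If $q(k)$ is unbounded, then so is $r_k=\min\{q(k)-1,\binom k2\}$. This number is the least non-negative element of its residue class, so Theorem \ref{end-hard} applies.
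\end{proof}

\section{Conclusions and open problems}\label{conclusions}

The FPTRAS for even and odd subgraphs extends in two directions. For any fixed modulus it can be replaced by an FPRAS, and for any property with bounded gaps there is still an FPTRAS. For the multicolour problem, bounded gaps are also necessary.

For the uncoloured problem we leave open the properties that have bounded end gaps but unbounded gaps in between. Both kinds of behaviour occur there. The property $S_k=\{0,\binom k2\}$ has an FPTRAS \cite{AR}. On the other hand, let
\[
S_k=\left\{1,\ h(k-h)+\binom h2,\ \binom k2\right\}\qquad\text{when }k=h^3\text{ with }h\ge4,
\]
and let $S_k$ be empty otherwise. Join a $\nu$-vertex graph $H$ completely to an independent set of size $M=k+8k\nu^2$. A $k$-set with $a$ vertices in $H$ has between $a(k-a)$ and $a(k-a)+\binom a2$ edges. So the solutions with $a\le2h$ are exactly those meeting $H$ in an $h$-clique, and each $h$-clique gives $\binom M{k-h}$ of them. The others number at most $\sum_{a>2h}\nu^a\binom M{k-a}\le\frac14\binom M{k-h}$. Under \eqref{star}, this property has no FPTRAS. A full classification must therefore take account of where the gaps lie.

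Two quantitative questions also remain. First, is $2(q-1)$ the correct exponent in Corollary \ref{graph-density} for every $q$? Proposition \ref{many-twins} shows that only graphs with boundedly many twin classes could be exceptions. Second, what is the best exponent in Theorem \ref{fpras}? Taking $q=\binom k2+1$ and $r=\binom k2$ gives the clique problem, so under ETH it cannot be $o(\sqrt q)$ \cite{CHKX}, while our upper bound is linear in $q$.

\end{document}
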